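\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{framed}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[noline,noend,linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DC}{\textnormal{DC}}
\newcommand{\IDP}{\textnormal{IDPP}}
\newcommand{\pa}{\mathsf{parent}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\br}{\mathsf{branch}}
\SetEndCharOfAlgoLine{}

\title{Incomplete Directed Perfect Phylogeny in Linear Time\\ by Lifting Subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
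\maketitle

\begin{abstract}
Evolutionary trees must often be inferred from data with gaps. In the Incomplete Directed Perfect Phylogeny (\IDP) problem we are given a binary matrix of $n$ species by $m$ characters with some entries missing, and we must fill them in so that the matrix has a directed perfect phylogeny. Bernardini, Bonizzoni and Gawrychowski solved this problem in optimal $\cO(nm)$ time, using a sparsification-based connectivity structure with a multi-stage amortized analysis.

We give a short, self-contained proof of their theorem. Our connectivity structure is a single rooted tree governed by a single rule: a subtree with no edge to its parent moves to its grandparent. The cost of a move is proportional to the resulting drop in the sum of the depths, and this is the entire analysis. The structure is deterministic, and it also handles arbitrary edge deletions in any $N$-vertex graph in $\cO(N^2)$ total time.
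\end{abstract}

\section{Introduction}

The history of a group of species is commonly drawn as a rooted tree with the species at its leaves. Evidence for such a tree comes from binary characters, which each species either has or lacks. In a \emph{directed perfect phylogeny} a character arises at most once and is never lost, so the species that have it are exactly the leaves of one subtree. When all the states are known, Gusfield's algorithm~\cite{gusfield} finds such a tree, if there is one, in linear time.

We consider the variant in which some states are unknown and may be chosen freely. This is the Incomplete Directed Perfect Phylogeny problem (\IDP) of Pe'er, Pupko, Shamir and Sharan~\cite{peer}.

\paragraph{Related work.}
Pe'er et al.\ reduced \IDP{} to \emph{decremental connectivity}, the task of keeping track of the connected components of a graph that loses edges. The table lists the running times that their approach attains with different connectivity structures, for $n$ species, $m$ characters and $N=n+m$.
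\[
\begin{array}{lll}
\toprule
\textbf{Connectivity structure} & \textbf{Time for IDPP} & \textbf{Type}\\
\midrule
\textnormal{Henzinger et al.~\cite{hkw}} & \cO(N^2\log N) & \textnormal{deterministic}\\
\textnormal{Holm et al.~\cite{hdt}} & \cO(nm\log^2 N) & \textnormal{deterministic}\\
\textnormal{Thorup~\cite{thorup}} & \cO(nm\log(N^2/nm)+N\operatorname{polylog}N) & \textnormal{randomized}\\
\textnormal{Aamand et al.~\cite{aamand}} & \cO(nm+N\operatorname{polylog}N) & \textnormal{randomized}\\
\textnormal{Bernardini et al.~\cite{bbg}} & \cO(nm) & \textnormal{deterministic}\\
\bottomrule
\end{array}
\]

The closest work to ours is that of Bernardini, Bonizzoni and Gawrychowski~\cite{bbg}, which contains the only deterministic linear-time algorithm we know of. It first cuts the instance into square pieces. For each piece, adapting sparsification~\cite{egin}, it builds a balanced binary tree over the characters and stores the components of one subgraph at every node. Deleting a character triggers three-colour searches in implicitly represented unions of star forests, along a leaf-to-root path. The cost of these searches is then split in two. One part telescopes along the path. The other is bounded at each node by a halving argument, with the deletions grouped by cost, and is then summed over the levels of the tree.

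\paragraph{Our results and techniques.}
We give a simpler proof of the main theorem of~\cite{bbg}.

\begin{restatable}{theorem}{linear}\label{thm:main}
There is a deterministic algorithm that, for any $n\times m$ incomplete matrix, constructs a phylogenetic tree or reports that none exists in $\cO(nm)$ time.
\end{restatable}

We keep the reduction of Pe'er et al.\ and replace the connectivity structure. The vertices of the graph are arranged in a rooted tree so that every edge joins an ancestor to a descendant. Whenever a subtree has no edge to its parent, we \emph{lift} it, that is, we hang it from its grandparent. Once nothing can be lifted, the subtrees below the root are the connected components. Lifting a subtree of size $t$ takes $\cO(t)$ time and lowers the sum of all depths by $t$. Since we can start from a tree of height at most $\min\{n,m\}+1$, the total time is $\cO(nm)$.

The structure uses neither the bipartiteness of the graph nor the order of the deletions. For any graph on $N$ vertices it gives $\cO(N^2)$ total update time and constant query time, a bound that we have previously seen only with randomization~\cite{thorup,aamand}.

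Several ingredients are known. Trees of this kind are the \emph{elimination trees} that define treedepth, and re-hanging subtrees is the standard way to make all their subtrees connected (see, e.g.,~\cite{bp}). Dvo\v{r}\'ak et al.~\cite{dkt} and Chen et al.~\cite{chen} maintain elimination trees dynamically, with update time at least exponential in the height, and the latter note that this answers connectivity queries. Moving detached pieces up a recursive decomposition, and charging the work to the loss of depth, is the idea behind {\L}\k{a}cki's structure for decremental strong connectivity~\cite{lacki}, whose total time is the height times the number of \emph{edges}. Our observation is that in an undirected graph, with an adjacency matrix and one counter per node, it is enough to pay the height times the number of \emph{vertices}.

\paragraph{Paper organization.}
Section~\ref{sec:prel} recalls the reduction from \IDP{} to decremental connectivity, with full proofs, so that our argument depends on no external result. Section~\ref{sec:dc} presents the connectivity structure and concludes the proof of Theorem~\ref{thm:main}.

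\section{Preliminaries}\label{sec:prel}

\paragraph{Basic definitions.}
Let $S$ be a set of $n\ge1$ species and $C$ a set of $m\ge1$ characters. An \emph{incomplete matrix} $\cA$ has an entry $\cA[s,c]\in\{0,1,?\}$ for each $s\in S$ and $c\in C$. We write
\[
O_c=\{s\in S:\cA[s,c]=1\},\qquad Z_c=\{s\in S:\cA[s,c]=0\}.
\]
The \emph{clade} of a node in a rooted tree is the set of leaves of its subtree. Any two clades are nested or disjoint. A \emph{phylogenetic tree} for $\cA$ is a rooted tree $\cT$ with leaf set $S$, together with a set $X_c$ for each character $c$, such that $X_c$ is empty or a clade of $\cT$, and
\[
O_c\subseteq X_c,\qquad X_c\cap Z_c=\emptyset .
\]
The completed matrix has a $1$ in position $(s,c)$ exactly when $s\in X_c$. The \IDP{} problem is to construct such a tree or report that there is none. In the tree that we construct, every internal node other than the root is labelled by a character.\footnote{One may further require that the root be labelled, or that no $X_c$ be empty. As $S$ and all singletons are clades of every tree, this only takes an $\cO(nm)$-time final step: set $X_c=S$ for some $c$ with $Z_c=\emptyset$, replace each empty $X_c$ by a singleton outside $Z_c$, and contract unlabelled internal nodes. If one of these choices is impossible, the stricter problem has no solution.}

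The graph $G(\cA)$ has vertex set $S\cup C$ and joins each character $c$ to the species in $O_c$.

\paragraph{Previous solutions.}
Algorithm~\ref{alg:peer} is the algorithm of Pe'er et al.~\cite{peer}, arranged to handle one character at a time. It works on a graph $G$, initially equal to $G(\cA)$. Every character starts out \emph{active}, and \emph{deactivating} it deletes all its edges. Let $S(c)$ be the set of species currently connected to $c$ in $G$. We call one iteration of the outer loop a \emph{pass}.

\begin{algorithm}[ht]
$G\gets G(\cA)$;\quad $\cT\gets$ a root whose children are the species\;
\Repeat{\textnormal{no character was deactivated in this pass}}{
  \ForEach{\textnormal{active character $c$}}{
    \If{$S(c)\cap Z_c=\emptyset$}{
      $X_c\gets S(c)$\;
      \If{$X_c\neq\emptyset$}{
        insert in $\cT$ a node labelled $c$ between the species of $X_c$ and their parent\label{line:insert}\;
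      }
      deactivate $c$\;
    }
  }
}
\Return{\textnormal{\texttt{FALSE} if some character is active, and $\cT$ with the sets $X_c$ otherwise}}\;
\caption{Solving \IDP{}, after Pe'er et al.~\cite{peer}.}
\label{alg:peer}
\end{algorithm}

\begin{lemma}[Pe'er et al.~\cite{peer}]\label{lem:correct}
Algorithm~\ref{alg:peer} solves the \IDP{} problem.
\end{lemma}

\begin{proof}
Species that are connected in $G$ always have the same parent in $\cT$. Indeed, this holds at the start, line~\ref{line:insert} moves all the species of a component together, and deleting edges only splits components. So line~\ref{line:insert} is well defined. It creates a node with clade $X_c$ and changes no existing clade. When $X_c$ is set, $c$ still has all its edges and has passed the test, so $O_c\subseteq X_c$ and $X_c\cap Z_c=\emptyset$. Hence any tree returned is a phylogenetic tree for $\cA$.

Conversely, suppose that $\cA$ has a phylogenetic tree, with sets $Y_c$. Consider the start of a pass at which some character is active, and choose an active $c$ with $|Y_c|$ maximum. For every active $d$, the set $Y_d$ is contained in $Y_c$ or disjoint from it, and hence so is the neighbourhood $O_d\subseteq Y_d$ of $d$. Inactive characters are isolated. Therefore no path in $G$ joins a species in $Y_c$ to a species outside $Y_c$. Since $O_c\subseteq Y_c$, we get $S(c)\subseteq Y_c$, and so $S(c)\cap Z_c=\emptyset$. The pass thus deactivates some character. It follows that the algorithm stops only when no character is active, and it returns a tree.
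\end{proof}

\paragraph{Preliminary results.}
To implement the algorithm we need a solution to the following problem, where $1\le k\le N$. Its \emph{total update time} covers the preprocessing and all the deletions.

\begin{framed}
\noindent\textbf{Problem:} $(N,k)$-\DC{}

\noindent\textbf{Input:} a simple graph $G$ on $\{1,\ldots,N\}$ in which every edge has an endpoint in $\{1,\ldots,k\}$, given by the first $k$ rows of its adjacency matrix.

\noindent\textbf{Update:} delete an edge of $G$.

\noindent\textbf{Query:} decide whether two given vertices are connected in $G$.
\end{framed}

The next lemma plays the same role as the reductions in~\cite{peer,bbg}, and it bounds the number of passes as in~\cite{bbg}.

\begin{lemma}\label{lem:reduction}
Suppose that $(N,k)$-\DC{} has a solution with total update time $f(N,k)$ and constant query time. Then Algorithm~\ref{alg:peer} can be implemented in $\cO(nm+f(n+m,\min\{n,m\}))$ time.
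\end{lemma}

\begin{proof}
Numbering the smaller of $S$ and $C$ first makes $G(\cA)$ an instance of $(n+m,\min\{n,m\})$-\DC{}. Each character passes the test at most once. When it does, finding $X_c$, updating $\cT$ and listing the edges to delete take $\cO(n)$ time. It remains to account for the tests.

The components of $G$ induce a partition of $S$. This partition is only ever refined, so at most $n-1$ passes change it. It determines $S(c)$ for every active $c$: this set is the class containing $O_c$, or is empty if $O_c$ is. So if a pass leaves the partition unchanged, all the characters that failed the test in it fail again in the next pass, and the algorithm stops. Hence there are at most $n+1$ passes and $(n+1)m$ tests.

For each $c$ we keep a list, initially holding $Z_c$. To test $c$, we discard species from the front of its list until the list is empty or its first species is connected to $c$. A discarded species is never connected to $c$ again, so the test succeeds exactly when the list ends up empty. A test takes constant time, plus constant time per discarded species, and there are at most $nm$ discards overall.
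\end{proof}

\section{\texorpdfstring{$(N,k)$-DC in $\cO(kN)$ Total Update Time and $\cO(1)$ Time per Query}{(N,k)-DC in O(kN) Total Update Time and O(1) Time per Query}}
\label{sec:dc}

We maintain a rooted tree $D$, stored with parent pointers and doubly-linked lists of children. Its nodes are the vertices of $G$ and an extra root $0$, which has no neighbours in $G$. The edges of $D$ need not be edges of $G$. Let $D_x$ be the set of nodes in the subtree of $x$, including $x$. The tree satisfies the following invariant:
\begin{equation}
\text{if $\{u,v\}$ is an edge of $G$ and $u<v$, then $u$ is an ancestor of $v$ in $D$.}\tag{$*$}\label{eq:inv}
\end{equation}
Along with $D$ we store two arrays:
\begin{itemize}
\item $\cnt(x)$, for $x\neq0$, is the number of vertices in $D_x$ that are adjacent in $G$ to $\pa(x)$;
\item $\br(u,v)$, for $u$ a proper ancestor of $v$, is the child of $u$ whose subtree contains $v$. The other entries of $\br$ are never read.
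\end{itemize}
By~\eqref{eq:inv}, an edge $\{u,v\}$ with $u<v$ contributes to exactly one counter, that of $\br(u,v)$.

Initially $D$ is the path $0,1,\ldots,k$, with $k+1,\ldots,N$ attached as children of $k$. This tree satisfies~\eqref{eq:inv}. For $u<v$ we have $\br(u,v)=u+1$ if $u<k$, and $\br(u,v)=v$ if $u=k$. One scan of the input then gives all the counters, so the initialization takes $\cO(kN)$ time.

Call a node $x\neq0$ \emph{loose} if $\pa(x)\neq0$ and $\cnt(x)=0$.

\begin{lemma}\label{lem:query}
If no node is loose, then two vertices $u,v$ are connected in $G$ if and only if $\br(0,u)=\br(0,v)$.
\end{lemma}

\begin{proof}
By induction from the leaves, $D_x$ induces a connected subgraph of $G$ for every $x\ne0$: for each child $y$ of $x$, the set $D_y$ is connected and, as $y$ is not loose, it contains a neighbour of $x$. On the other hand, by~\eqref{eq:inv} no edge joins the subtrees of two different children of the root.
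\end{proof}

Loose nodes are dealt with by \emph{lifting} them, as described in Algorithm~\ref{alg:lift} and shown in Figure~\ref{fig:lift}. This is the only way in which $D$ ever changes. A lift gives no node a new ancestor, so a proper ancestor $g$ of a node $v$ always satisfies $g\le k$ and $g<v$. In particular, $\br$ fits in a $(k+1)\times N$ array, and for $g\neq 0$ we can test whether $\{g,v\}$ is an edge by reading entry $(g,v)$ of the input matrix.

\begin{algorithm}[ht]
$p\gets\pa(x)$;\quad $g\gets\pa(p)$\;
detach $x$, with its subtree, from $p$ and make it a child of $g$\;
\ForEach{$v\in D_x$}{
  $\br(g,v)\gets x$\;
  \If{\textnormal{$\{g,v\}$ is an edge of $G$}}{
    $\cnt(x)\gets\cnt(x)+1$;\quad $\cnt(p)\gets\cnt(p)-1$\;
  }
}
\caption{Lifting a loose node $x$.}
\label{alg:lift}
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[nd/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm}]
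\begin{scope}
\draw (0,2)--(0,1)--(-0.8,0);
\draw (0,1)--(0.8,0);
\draw (-0.8,0)--(-1.4,-1.2)--(-0.2,-1.2)--cycle;
\draw[fill=black!12] (0.8,0)--(0.2,-1.2)--(1.4,-1.2)--cycle;
\node[nd] at (0,2) {$g$};
\node[nd] at (0,1) {$p$};
\node[nd] at (0.8,0) {$x$};
\node at (0.8,-0.9) {$D_x$};
\end{scope}
\draw[->,thick] (2.2,0.6)--(3.4,0.6);
\begin{scope}[xshift=5.4cm]
\draw (0,2)--(0,1)--(-0.8,0);
\draw (0,2)--(1.4,1);
\draw (-0.8,0)--(-1.4,-1.2)--(-0.2,-1.2)--cycle;
\draw[fill=black!12] (1.4,1)--(0.8,-0.2)--(2,-0.2)--cycle;
\node[nd] at (0,2) {$g$};
\node[nd] at (0,1) {$p$};
\node[nd] at (1.4,1) {$x$};
\node at (1.4,0.1) {$D_x$};
\end{scope}
\end{tikzpicture}
\caption{When $p$ has no neighbour in $D_x$, every node of $D_x$ moves one step closer to the root.}
\label{fig:lift}
\end{figure}

\begin{lemma}\label{lem:lift}
Lifting a loose node $x$ with parent $p$ takes $\cO(|D_x|)$ time, preserves~\eqref{eq:inv}, and keeps both arrays correct. No node other than $x$ and $p$ can start or stop being loose.
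\end{lemma}

\begin{proof}
The time is that of one traversal of the subtree of $x$. Among the sets $D_y$, only $D_p$ changes, and it loses $D_x$. Since $p$ has no neighbour in $D_x$, the invariant~\eqref{eq:inv} is preserved.

The correct value of $\cnt(y)$, and whether $y$ is loose, depend only on $D_y$ and $\pa(y)$. So only $x$ and $p$ are affected. The counter of $x$ was zero and must become the number of neighbours of $g$ in $D_x$, and the counter of $p$ must drop by the same number. This is what the loop does.

Finally, the path from the root to a node $v$ changes only if $v\in D_x$, in which case its segment $g,p,x$ becomes $g,x$. Thus $\br(g,v)$ becomes $x$, the entry $\br(p,v)$ is no longer needed, and all other entries remain correct.
\end{proof}

To delete an edge $\{u,v\}$ with $u<v$, we clear entry $(u,v)$ of the matrix and decrement the counter of $\br(u,v)$. This preserves~\eqref{eq:inv} and keeps both arrays correct. After the initialization, and after each deletion, we lift loose nodes until none is left. By Lemma~\ref{lem:query}, a query is then answered by comparing two entries of $\br$.

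To find the loose nodes we keep a stack of candidates. We push every vertex at initialization, $\br(u,v)$ when $\{u,v\}$ is deleted, and $x$ and $p$ after $x$ is lifted from $p$. While the stack is nonempty, we pop a node and lift it if it is loose. By Lemma~\ref{lem:lift}, every loose node is on the stack after each of these steps, so none is left once the stack is empty.

\begin{lemma}\label{lem:time}
The total update time is $\cO(kN)$.
\end{lemma}

\begin{proof}
The sum of the depths of the nodes of $D$ is initially at most $(k+1)N$, and it is never negative. Lifting $x$ decreases it by exactly $|D_x|\geq1$, and nothing else changes it. Hence there are at most $(k+1)N$ lifts, and by Lemma~\ref{lem:lift} they take $\cO(kN)$ time together. Apart from the initialization, the remaining work, including the stack operations, takes constant time per vertex, per lift and per deleted edge. There are at most $kN$ edges.
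\end{proof}

For $N=n+m$ and $k=\min\{n,m\}$ we have $kN\le 2nm$. Combining the structure above with Lemmas~\ref{lem:correct} and~\ref{lem:reduction} therefore proves our claim.

\linear*

\end{document}
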